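\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}

\newcommand{\df}{\operatorname{def}}
\newcommand{\sm}{\setminus}
\newcommand{\pos}[1]{[#1]^+}

\title{Chromatic index and treewidth in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Gellert and Lang conjectured that $\Delta$ colours suffice to edge-colour a graph of treewidth~$k$ and maximum degree $\Delta\geq k+\sqrt k$. We prove this, with the exact bound, for large graphs whose maximum degree is linear in their order. We also construct such dense graphs with $\Delta\geq k+\sqrt{2k/3}-4$ that have fractional chromatic index~$\Delta$ and yet need $\Delta+1$ colours.
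\end{abstract}

\section{Introduction}

A simple graph of maximum degree $\Delta$ has chromatic index $\Delta$ or $\Delta+1$. Small treewidth forces the first value: by a result of Vizing~\cite{Viz}, treewidth~$k$ and $\Delta\geq 2k$ imply $\chi'=\Delta$. Bruhn, Gellert and Lang~\cite{BGL} lowered the bound to $2k-1$ for $k\geq4$, and proposed that much more is true.

\begin{conj}[Bruhn, Gellert and Lang]
If $G$ has treewidth $k$ and $\Delta(G)\geq k+\sqrt k$, then $\chi'(G)=\Delta(G)$.
\end{conj}

Their evidence is that such a graph has no \emph{overfull} set, that is, no odd set $S$ of vertices spanning more than $\Delta(|S|-1)/2$ edges. Its fractional chromatic index is therefore~$\Delta$. We prove the conjecture for large dense graphs.

\begin{theorem}\label{main}
For every $C$ there is a $k_0$ such that the following holds. If $G$ has treewidth $k\geq k_0$, maximum degree $\Delta\geq k+\sqrt k$ and at most $C\Delta$ vertices, then $\chi'(G)=\Delta$.
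\end{theorem}

The bound on $\Delta$ is as sharp here as in the conjecture, since the extremal examples in~\cite{BGL} include graphs on $\Delta+1$ vertices. The theorem does not settle the whole conjecture. It says nothing about small~$k$, or about graphs whose order is much larger than~$\Delta$.

The closest earlier result is due to Chen, Folz and Shan~\cite{CFS}, who proved the overfull conjecture of Chetwynd and Hilton~\cite{CH} for large graphs. They showed that overfull sets are the only obstruction to a $\Delta$-edge-colouring in large graphs on at most $4\Delta+4$ vertices. Together with~\cite{BGL}, this gives Theorem~\ref{main} for $C\leq4$. They also showed that other obstructions appear once a few more vertices are allowed.

Could small treewidth exclude these other obstructions for some general reason, well before it excludes overfull sets? It does not. They survive to within a constant factor of the conjectured gap $\Delta-k$:

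\begin{proposition}\label{petersen}
For infinitely many $k$ there is a graph of treewidth at most $k$, maximum degree $\Delta\geq k+\sqrt{2k/3}-4$ and order $8\Delta+9$ whose fractional chromatic index is $\Delta$ and whose chromatic index is $\Delta+1$.
\end{proposition}

We reduce Theorem~\ref{main} to colouring a multigraph of bounded order. The reduction follows the plan of~\cite{CFS}. We split the graph into dense parts, colour the edges outside the parts, balance the missing colours along Kempe chains, and finish with the palette theorem of Chen, Folz and Shan. The multigraph is coloured by means of Lov\'asz's theorem on the matching lattice~\cite{Lov}, a method that goes back to Seymour~\cite{Sey}.

That method needs room in the odd cuts, and at the conjectured bound there may be none: when $k$ is a square, an odd set can be one edge short of overfull. We show that such a set has to separate the graph (Section~\ref{sec:def}). This allows us to remove a bounded number of colours so that every nearly tight cut becomes exactly tight (Section~\ref{sec:colour}).

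\section{Definitions}

Graphs are finite and simple. Multigraphs have no loops. We write $e(S)$ for the number of edges inside a vertex set $S$, and $e(S,K)$ for the number of edges between disjoint sets $S$ and $K$. We put $\pos x=\max(x,0)$.

Let $G$ have maximum degree at most $\Delta$. Form $G^+$ by attaching $\Delta-\deg(v)$ new \emph{leaves} to each vertex $v$. For $S\subseteq V(G)$, let $\partial S$ be the set of edges of $G^+$ with exactly one end in $S$. For $v\in S$ put $s_S(v)=\Delta-\deg_{G[S]}(v)$. The \emph{deficiency} of $S$ is
\[
\df(S)=|\partial S|=\sum_{v\in S}s_S(v)=\Delta|S|-2e(S).
\]

A tree-decomposition $(T,(B_t))$ of width $k$ is \emph{smooth} if all bags have $k+1$ vertices and adjacent bags share $k$ of them. Every graph of treewidth at most $k$ on $n>k$ vertices has one~\cite{Bod}, and then $T$ has $n-k$ nodes. The nodes whose bags contain $v$ form a subtree $T(v)$. Exactly $k+|T(v)|-1$ other vertices share a bag with $v$.

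A cut is \emph{odd} if both sides have odd size, and \emph{nontrivial} if both sides have at least three vertices. A \emph{$q$-graph} is a $q$-regular multigraph of even order in which every odd cut has at least $q$ edges. By Edmonds' theorem~\cite{Edm}, a $q$-graph has a random perfect matching that contains each edge with probability~$1/q$. A graph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if it has no $\Delta$-edge-colouring but all its proper subgraphs do.

We use three further results.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{lovasz}
Let $H$ be a connected graph, other than the Petersen graph, in which every edge lies in a perfect matching. Suppose that no nontrivial odd cut meets every perfect matching in exactly one edge. Then every integer vector in the linear span of the perfect matchings is an integer combination of them.
\end{theorem}

\begin{theorem}[Cao and Chen~\cite{CC}; see also~\cite{CFS}]\label{caochen}
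For every $\varepsilon>0$ and all large enough $\Delta$, every $\Delta$-critical graph has average degree at least $(1-\varepsilon)\Delta$.
\end{theorem}

In the next theorem a graph $H$ is treated either as \emph{ordinary}, with $m=|V(H)|$, or as \emph{bipartite} with given sides, with $m$ the size of the larger side. We call $H$ \emph{$(b,\ell)$-mixing} if there are at least $bm^{\ell-1}$ walks of length $\ell$ from $x$ to $y$. This is required for all $x,y$, including $x=y$, in the ordinary case, and for all $x,y$ on opposite sides in the bipartite case.

\begin{theorem}[Chen, Folz and Shan~\cite{CFS}; see {\cite[Theorem~2.4]{CFS2}}]\label{palette}
For every $b>0$ and odd $\ell\geq3$ there are $\eta>0$ and $m_0$ with the following property. Let $H$ be $(b,\ell)$-mixing with $m\geq m_0$. Give each vertex $v$ a palette of $\deg_H(v)$ colours from $\{1,\dots,\Delta\}$ so that
\begin{enumerate}[\rm(i)]
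\item each palette omits at most $\eta m$ colours, and each colour is omitted by at most $\eta m$ palettes; and
\item each colour lies in an even number of palettes in the ordinary case, and in equally many palettes on the two sides in the bipartite case.
\end{enumerate}
Then $H$ has an edge-colouring in which each vertex sees exactly its palette.
\end{theorem}

\section{Sets of small deficiency}\label{sec:def}

We start from the edge bound of~\cite{BGL}, in the form that its proof provides.

\begin{lemma}[Bruhn, Gellert and Lang]\label{bgl}
Let $\rho\geq0$ be an integer. If $H$ has treewidth at most $k$ and at least $k+\rho+1$ vertices, then
\[
\sum_{v\in V(H)}\min\big\{\rho,\pos{k+\rho-\deg(v)}\big\}\geq\rho(\rho+1).
\]
\end{lemma}

Indeed, the proof of \cite[Proposition~4]{BGL} shows that $\sum_v\pos{d-|T(v)|}\geq d(d-1)$ for every smooth tree-decomposition and every $1\leq d\leq|T|$. Take $d=\rho+1$, and use $|T(v)|\geq1$ and $\deg(v)\leq k+|T(v)|-1$.

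The next lemma describes the sets for which the bound is nearly attained. Part~(iii) says that no component of $G-S$ receives much more than half of~$\partial S$.

\begin{lemma}\label{stab}
Let $\Delta=k+r$, where $1\leq r\leq k$ and $r(r+1)\geq\Delta$. Let $G$ have treewidth at most $k$ and maximum degree at most $\Delta$, and let $\emptyset\neq S\subseteq V(G)$.
\begin{enumerate}[\rm(i)]
\item We have $\df(S)\geq\Delta$. If $2\leq|S|\leq\Delta$, then $\df(S)\geq2\Delta-2r$.
\end{enumerate}
If $|S|>\Delta$, then $\df(S)=r(r+1)+\sigma$ for some $\sigma\geq0$, and
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item no vertex is incident with more than $r+\sigma$ edges of $\partial S$;
\item $e(S,K)\leq\frac12r(r+1)+\sigma+\frac18\sigma^2$ for every connected set $K\subseteq V(G)\sm S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|S|\leq\Delta-1$, statement (i) follows from $\df(S)\geq|S|(\Delta+1-|S|)$. If $|S|=\Delta$, then $e(S)\leq k\Delta-\binom{k+1}2$, and so $\df(S)\geq\Delta+r(r-1)\geq2\Delta-2r$.

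Now let $|S|>\Delta$. Lemma~\ref{bgl} gives $\sum_{v\in S}\min\{r,s_S(v)\}\geq r(r+1)$. Hence $\sigma\geq0$, which completes (i), and $s_S(v)\leq r+\sigma$ for all $v\in S$. For $x\in V(G)\sm S$, the same inequality for $S\cup\{x\}$ yields $\df(S)-e(S,\{x\})+r\geq r(r+1)$. This proves~(ii).

For (iii), contract $K$ to a vertex $z$ in $G[S\cup K]$, and take a smooth tree-decomposition of width $k$ of the resulting graph. Its tree $T$ has at least $r+2$ nodes. Once a root is chosen, every other node $t$ has a unique vertex $v_t\in B_t$ that is not in the bag of its parent. Let $n_t$ be the number of descendants of $t$, including $t$. Then $v_t$ shares a bag with at most $k+n_t-1$ other vertices. We also note:
\begin{equation}\label{small}
\begin{minipage}{0.85\linewidth}\em
a set of $a$ nodes that is closed under taking descendants contains at least $\min(a,j)$ nodes $t$ with $n_t\leq j$.
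\end{minipage}
\end{equation}
For if the set has a node with $n_t>j$, the proper descendants of a lowest such node will do.

Root $T$ in $T(z)$, and let $a$ be the number of nodes outside $T(z)$. For such a node $t$, the vertex $v_t$ has no neighbour in $K$, and $s_S(v_t)\geq r+1-n_t$. By~\eqref{small},
\[
\df(S)-e(S,K)\geq\sum_{t\notin T(z)}\pos{r+1-n_t}\geq\sum_{j=1}^r\min(a,j).
\]
If $a\geq r$, the last sum is $\frac12r(r+1)$ and we are done. Otherwise it is $\frac12r(r+1)-\binom{r+1-a}2$, and it suffices to show that $\sigma\geq2(r+1-a)$.

If $a=0$, then $G[S]$ has treewidth at most $k-1$, and Lemma~\ref{bgl} gives $\df(S)\geq(r+1)(r+2)$, as required. So let $1\leq a<r$. Choose a node $t_0\notin T(z)$ whose parent lies in $T(z)$. Put $y=v_{t_0}$ and $a_0=n_{t_0}$, so that $s_S(y)\geq r+1-a$.

Now take $t_0$ as the root instead. The branch containing $T(z)$ has at least $r+2-a_0$ nodes. By~\eqref{small}, at least $r+2-a_0$ of them satisfy $n_t\leq r+1$. Of these, at most $a-a_0$ lie outside $T(z)$, and at most one has $v_t=z$. So we can choose $r+1-a$ nodes $t\in T(z)$ with $v_t\neq z$ and $n_t\leq r+1$.

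For each of these nodes, $v_t$ is not adjacent to $y$. Moreover, $v_t$ shares a bag with at most $\Delta$ other vertices, one of which is $z$, so $s_S(v_t)\geq1$. Add all the edges $yv_t$ to $G[S]$. The maximum degree is still at most $\Delta$. Replacing $z$ by $y$ in all bags shows that the treewidth is still at most $k$. Thus $\df(S)-2(r+1-a)\geq r(r+1)$ by Lemma~\ref{bgl}.
\end{proof}

\section{The skeleton of a counterexample}\label{sec:skeleton}

Suppose that Theorem~\ref{main} fails for some $C$. Then there is a sequence of counterexamples $G$ with $\Delta\to\infty$. By Vizing's theorem we may pass to subgraphs and assume that they are $\Delta$-critical. Let $k$ be the largest integer with $k+\sqrt k\leq\Delta$, and put $r=\Delta-k$. Then $G$ has treewidth at most $k$, and
\[
r(r+1)\geq\Delta,\qquad r=(1+o(1))\sqrt\Delta .
\]

Until the end of Section~\ref{sec:colour}, asymptotic notation refers to this sequence and is uniform over vertices and colours. We pass to subsequences freely. In particular, whenever boundedly many quantities are considered, we assume that each is either bounded or tends to infinity.

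The first step is a variant of the partition lemma of~\cite{CFS}, and is close to the robust partitions of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. We defer its proof to the end of the section.

\begin{lemma}\label{parts}
There are constants $p$, $b>0$ and odd $\ell\geq3$, and a partition $V(G)=U\cup V_1\cup\dots\cup V_p$ with $|U|=o(\Delta)$, such that each $V_i$ carries a $(b,\ell)$-mixing graph $H_i$ of minimum degree $\Delta-o(\Delta)$. Either $H_i=G[V_i]$ is ordinary, or $H_i$ is bipartite and consists of the edges of $G$ between the two sides of $V_i$.
\end{lemma}

Let $V_0$ be the set of leaves added in $G^+$, and call $V_0,\dots,V_p$ the \emph{parts}. Let $J$ be $G^+$ without the edges of $H_1,\dots,H_p$. In $J$, the vertices of $U$ have degree $\Delta$, and all other vertices have degree $o(\Delta)$.

A \emph{link} is a path in $J$ of length at most three whose ends lie in different parts and whose inner vertices lie in $U$. Two parts are \emph{linked} if there are $\omega(\Delta)$ edge-disjoint links between them. Each $u\in U$ has at least $\Delta/(2p+2)$ neighbours in some part. Fix one such part as the \emph{home} of $u$. A \emph{district} consists of the parts in one component of the relation `linked', together with the vertices of $U$ whose home is among them.

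\emph{Only $O(\Delta)$ edges join different districts.} Otherwise there are parts $V_i,V_j$ in different districts and $\omega(\Delta)$ edges with one end in or at home in $V_i$, and the other end in or at home in $V_j$. Take a maximal subset of these edges that has maximum degree at most $\Delta/(2p+2)$. It still has $\omega(\Delta)$ edges. Extend each end in $U$ by a private edge to its home. This gives $\omega(\Delta)$ edge-disjoint links between $V_i$ and $V_j$, a contradiction.

Call a vertex \emph{solitary} if it has at least $\Delta/100$ edges to other districts. There are $O(1)$ solitary vertices, all in $U$. Deleting them turns the districts into \emph{regions}. The region containing $V_0$ is the \emph{outer region}. The other regions and the solitary vertices are the \emph{units}. The \emph{skeleton} $F$ is the set of edges of $G^+$ that do not lie inside a region. The following properties are immediate.
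\begin{enumerate}[(F1)]
\item There are $O(1)$ units, and $|F|=O(\Delta)$. A vertex that is not solitary is incident with at most $\Delta/50$ edges of $F$.
\item Linked parts are joined by $\omega(\Delta)$ edge-disjoint links that avoid $F$. Consequently, every unit is connected in $G$.
\item If $S$ is a union of units, then $\partial S\subseteq F$.
\end{enumerate}

A matching $M\subseteq F$ is a \emph{parity matching} if $|M\cap\partial Y|\equiv|Y|\pmod2$ for every unit $Y$. In particular, $M$ covers all solitary vertices. Theorem~\ref{main} follows from the next two lemmas, which are proved in Sections~\ref{sec:extend} and~\ref{sec:colour}.

\begin{lemma}\label{extend}
If $F$ can be partitioned into $\Delta$ parity matchings of size $O(1)$, then $G$ has a $\Delta$-edge-colouring.
\end{lemma}

\begin{lemma}\label{skeleton}
The skeleton can be partitioned into $\Delta$ parity matchings of size $O(1)$.
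\end{lemma}

\begin{proof}[Proof of Lemma~\ref{parts}]
Let $D$ be the bipartite double cover of $G$, and let $\iota$ exchange the two copies of each vertex. Call a set $W\subseteq V(D)$ \emph{closed} if $o(\Delta^2)$ edges leave it. By Theorem~\ref{caochen} we have $\df(V(G))=o(\Delta^2)$, so a closed set of size $\Omega(\Delta)$ has size at least $\Delta/2$.

Among all subsequences, choose one with a partition of $V(D)$ into as many closed sets of size at least $\Delta/2$ as possible. Call these sets \emph{cells}. There are at most $4C$ of them. By maximality, every division of a cell into two sets of size $\Omega(\Delta)$ is crossed by $\Omega(\Delta^2)$ edges.

For cells $W,W'$ the set $W\cap\iota W'$ is closed. So it either has size $o(\Delta)$, or contains all but $o(\Delta)$ vertices of $W$ and of $\iota W'$. After we delete both copies of $o(\Delta)$ vertices of $G$, the map $\iota$ therefore permutes the cells. For a suitable $\zeta=o(1)$, only $o(\Delta)$ vertices have fewer than $(1-\zeta)\Delta$ neighbours in their own cell. Delete both copies of these as well, and let $U$ be the set of all deleted vertices of $G$. Each cell now induces a graph of minimum degree $\delta=\Delta-o(\Delta)$.

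A cell fixed by $\iota$ is the double cover of an induced subgraph of $G$. Two cells exchanged by $\iota$ are both copies of the bipartite graph formed by the edges between two disjoint subsets of $V(G)$. These are the graphs $H_i$.

It remains to count walks in a cell $W$. Its conductance is $\Omega(1)$: for sets of size at most $\Delta/2$ this follows from the minimum degree, and for larger sets from the choice of the cells. By Cheeger's inequality~\cite{SJ}, the normalised adjacency matrix $N$ of $D[W]$ has simple eigenvalues $\pm1$, and all other eigenvalues have absolute value at most some constant $\lambda<1$. The diagonal entries of $N^2$ are at most $1/\delta$. For odd $\ell\geq3$ and $x,y$ on opposite sides, the spectral expansion and the Cauchy--Schwarz inequality give
\[
N^\ell(x,y)\geq\frac{\sqrt{\deg(x)\deg(y)}}{e(W)}-\frac{\lambda^{\ell-2}}\delta .
\]
As $e(W)\leq C\Delta^2$, this is $\Omega(1/\Delta)$ for a large constant $\ell$. There are at least $\delta^\ell N^\ell(x,y)=\Omega(\Delta^{\ell-1})$ walks of length $\ell$ from $x$ to $y$, and they project to distinct walks in $H_i$.
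\end{proof}

\section{Extending a colouring of the skeleton}\label{sec:extend}

This section is devoted to the proof of Lemma~\ref{extend}. Colour the given parity matchings with $1,\dots,\Delta$. We first extend this colouring to $J$.

In each region choose a spanning tree of the relation `linked' on its parts. For every edge of these trees and every $c<\Delta$, we choose a link between the two parts and colour it alternately with $c$ and $c+1$. Both colours are then \emph{barred} from all other edges at the vertices of the link. We choose the links one by one, avoiding
\begin{itemize}
\item the $O(\Delta)$ edges in $F$ or on earlier links;
\item the $O(1)$ vertices at which $c$ or $c+1$ is already used or barred; and
\item the $O(1)$ vertices that lie on at least $\Delta/100$ earlier links.
\end{itemize}
In a family of edge-disjoint links this excludes only $O(\Delta)$ members, so (F2) provides a choice. A vertex of $U$ uses all colours that are barred at it. Unless it is solitary, it uses fewer than $\Delta/10$ colours so far.

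Next colour the remaining edges inside $U$ greedily. Then consider the non-solitary vertices $u\in U$ in turn. Such a vertex has as many uncoloured edges as unused colours, and this number is at least $\Delta/2$. At the other end of each uncoloured edge, $o(\Delta)$ colours are used or barred. Each colour is used or barred at no more than $|U|+O(1)=o(\Delta)$ vertices outside $U$. By Hall's theorem we can match the uncoloured edges at $u$ to the unused colours. All edges of $J$ that are left have ends of degree $o(\Delta)$, and we colour them greedily.

\begin{lemma}\label{parity}
There is a $\Delta$-edge-colouring of $J$ in which every colour is missing at an even number of vertices of $V_i$, for each $i\geq1$.
\end{lemma}

\begin{proof}
In the colouring just constructed, call a colour \emph{bad} for $V_i$ if it is missing at an odd number of its vertices. The number of bad colours for $V_i$ is even, as its parity is that of $\sum_{v\in V_i}\deg_{H_i}(v)$. Exchanging $c$ and $c+1$ on a chosen link changes the status of just these two colours, in both end parts. So the links belonging to one tree edge can change the status of any even set of colours in the two parts.

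Root each tree, at $V_0$ in the outer region, and work towards the root. Afterwards only roots can have bad colours. Let $X$ be a region other than the outer one. Every colour appears on a number of edges of $\partial X$ that is congruent to $|X|$, and so it is missing at an even number of vertices of $X$. No colour is missing in $U$. Hence the root of $X$ has no bad colour either.
\end{proof}

For $i\geq1$, let $\tau_i(c)$ be the number of vertices of $V_i$ at which $c$ is missing in $J$. If $H_i$ is bipartite, let $\sigma_i(c)$ be that number on the first side minus that number on the second. Among the colourings of Lemma~\ref{parity} choose one that minimises $\sum_{i,c}\sigma_i(c)^2$ and, subject to this, $\sum_{i,c}\tau_i(c)^2$. The following is a form of the balancing argument of~\cite{CFS,CFS2}.

\begin{lemma}\label{balance}
All $\sigma_i(c)$ are zero, and $|\tau_i(c)-\tau_i(c')|\leq4$ for all $i,c,c'$.
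\end{lemma}

\begin{proof}
Given $c$ and $c'$, an \emph{end} is a vertex of $V_1\cup\dots\cup V_p$ at which exactly one of the two colours is missing. Each $V_i$ contains an even number of ends. Suppose that we pair them up within each part. The $(c,c')$-coloured paths and the pairs then combine to \emph{strands}, which are cycles, or paths between leaves. Exchanging $c$ and $c'$ on a strand preserves the property in Lemma~\ref{parity}.

Each end in $V_i$ contributes $\pm1$ to $\tau_i(c)-\tau_i(c')$, and also to $\sigma_i(c)-\sigma_i(c')$ if that is defined. An exchange reverses the contributions of the ends on the strand, and does not change $\tau_i(c)+\tau_i(c')$ or $\sigma_i(c)+\sigma_i(c')$. If a strand passes through $x,y,x',y'$ in this order, where $xy$ and $x'y'$ are pairs, we can \emph{split} it by using the pairs $yx'$ and $xy'$ instead. These lie on different strands.

Suppose that some $\sigma_i$ is not identically zero. Its values are even and sum to zero, so $\sigma_i(c)-\sigma_i(c')\geq4$ for some $c,c'$. In every bipartite part form as many pairs as possible whose contributions to $\sigma_j(c)-\sigma_j(c')$ cancel. The other pairs in the part, which we call \emph{heavy}, all contribute with the same sign. So no exchange increases any $|\sigma_j(c)-\sigma_j(c')|$. There are at least two heavy pairs in $V_i$. After a split if necessary, some strand contains some but not all of them. An exchange on this strand decreases $\sum\sigma_j(c)^2$, a contradiction.

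Now suppose that $\tau_i(c)-\tau_i(c')\geq6$. In every part, and within each side if the part is bipartite, form as many pairs as possible of ends missing different colours. All remaining ends of the part miss the same colour. In a bipartite part there are equally many of them on the two sides, since $\sigma_j(c)=\sigma_j(c')$. Pair up these ends, across the sides in a bipartite part, and call the new pairs heavy. No exchange alters any $\sigma_j$ or increases any $|\tau_j(c)-\tau_j(c')|$.

There are at least three heavy pairs in $V_i$. If they all lie on one strand, we split it at two of them. In the bipartite case we choose two that the strand enters from the same side, so that the new pairs again run across. An exchange on a strand with some but not all heavy pairs of $V_i$ now decreases $\sum\tau_j(c)^2$, a contradiction.
\end{proof}

Give each $v\in V_i$ the palette of colours missing at $v$ in $J$. It has $\deg_{H_i}(v)=\Delta-o(\Delta)$ elements. On average a colour is omitted by $o(\Delta)$ palettes in $V_i$, and by Lemma~\ref{balance} this holds for every colour. Lemmas~\ref{parity} and~\ref{balance} also give condition~(ii) of Theorem~\ref{palette}. So the colouring extends to all $H_i$. This proves Lemma~\ref{extend}.

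\section{Colouring the skeleton}\label{sec:colour}

We turn to Lemma~\ref{skeleton}. A union of units $S$ is \emph{slim} if $|S|\geq2$ and $\df(S)=\Delta+O(1)$. If $S$ is slim, then Lemma~\ref{stab} shows that $|S|>\Delta$, that $r(r+1)=\Delta+O(1)$, and that
\begin{enumerate}[(S1)]
\item every vertex is incident with $o(\Delta)$ edges of $\partial S$;
\item $e(S,K)\leq\Delta/2+O(1)$ for every connected set $K\subseteq V(G)\sm S$.
\end{enumerate}
Slim sets are connected, as every component has deficiency at least $\Delta$. An \emph{atom} is a minimal slim set. Two atoms are \emph{neighbours} if they are joined by at least $\Delta/2-O(1)$ edges.

\begin{lemma}\label{atoms}
The atoms are pairwise disjoint. The relation `neighbour' arranges them in disjoint paths, and every slim set is the union of the atoms on a subpath.
\end{lemma}

\begin{proof}
Suppose that distinct atoms $A,A'$ meet. Since $\df$ is submodular and at least $\Delta$ on non-empty sets, $\df(A\cap A')=\Delta+O(1)$. By minimality, $A\cap A'$ is a single vertex. All its edges lie in $\partial A\cup\partial A'$, contrary to~(S1). An atom has at most two neighbours, and by (S2) they lie in different components once the atom is deleted. So we obtain disjoint paths.

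For the last assertion we use induction on the size of the slim set $S$. Let $A\subseteq S$ be an atom. By (F2), the components $K$ of $G[S\sm A]$ are unions of units. We have
\[
\df(S)-\df(A)=\sum_K\big(\df(K)-2e(K,A)\big).
\]
The left side is $O(1)$, and by (S2) every term on the right is bounded below. Hence $\df(K)=\Delta+O(1)$ and $e(K,A)=\Delta/2+O(1)$ for each $K$. By (S1), $K$ is not a single vertex. So $K$ is slim, and by induction it is a path of atoms.

Suppose that two atoms $A',A''$ of $K$ both have $\omega(1)$ edges to $A$. Then one component of $G-A'$ contains $A$ as well as the neighbour of $A'$ in the direction of $A''$, which contradicts~(S2). Thus $A$ is a neighbour of an atom of $K$, and the assertion follows.
\end{proof}

A \emph{remainder} $(F',q)$ arises from $F$ by deleting $\Delta-q=O(1)$ disjoint parity matchings of size $O(1)$, in such a way that every odd union of units $S$ has non-negative \emph{slack} $|F'\cap\partial S|-q$. The slack is always even. By Lemma~\ref{stab}(i), $(F,\Delta)$ is a remainder. An odd union of units that is not slim either is a solitary vertex or has slack $\omega(1)$.

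\subsection*{A multigraph of bounded order}

Given a remainder, we define a $q$-regular multigraph $H$ that contains the edges of $F'$. The solitary vertices are vertices of $H$. Each region is replaced by a \emph{cluster} of $N$ or $N+1$ new vertices, where $N\geq21$ is a large constant. For a region that is a unit, the size of the cluster has the same parity as the size of the region. The size of the outer cluster is chosen so that $H$ has even order.

Map the vertices of each region to its cluster so that no vertex of the cluster receives more than $q/10$ edges of $F'$. This is possible by~(F1). In a cluster of size $N'$, join each pair of vertices by $\lfloor0.85q/(N'-1)\rfloor$ edges. The degrees that are still missing lie between $0.05q$ and $0.15q+N'$, and have an even sum. So they can be supplied by further edges within the cluster.

Every perfect matching of $H$ meets $F'$ in a parity matching of size $O(1)$. The cuts of $H$ are easy to describe. One that splits no cluster equals $F'\cap\partial S$ for a union of units $S$, and so has at least $q-O(1)$ edges. Within a cluster, separating one vertex from the rest cuts at least $0.9q$ edges, and any other split cuts at least $1.5q$. Moreover,
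\begin{equation}\label{split}
\text{\em a nontrivial cut that splits a cluster has at least $1.5q$ edges.}
\end{equation}
This is clear unless only one cluster is split, with a single vertex on one side. In that case, moving the vertex removes at least $0.8q$ edges from the cut and leaves a cut that splits no cluster. It follows that $H$ is a $q$-graph.

We need two more lemmas, whose proofs we defer.

\begin{lemma}\label{remove}
Let $(F',q)$ be a remainder in which some odd slim set has positive slack. Then there is a parity matching $M\subseteq F'$ of size $O(1)$ such that $|M\cap\partial S|\leq3$ for every odd slim set $S$. Equality holds for at least one such set, and for none of slack zero.
\end{lemma}

\begin{lemma}\label{round}
Consider a sequence of $q$-graphs on a fixed vertex set in which every cut has $\omega(1)$ edges and every nontrivial odd cut has $q+\omega(1)$ edges. Suppose that the pairs of multiplicity $\omega(1)$ do not form the Petersen graph. Then, eventually, these $q$-graphs are $q$-edge-colourable.
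\end{lemma}

\begin{proof}[Proof of Lemma~\ref{skeleton}]
The total slack of the odd slim sets in $(F,\Delta)$ is $O(1)$. Deleting a matching given by Lemma~\ref{remove} yields another remainder and decreases this total. After $O(1)$ steps we reach a remainder in which all odd slim sets have slack zero. It suffices to colour its multigraph $H$ with $q$ colours.

By~\eqref{split}, every nontrivial odd cut of $H$ either has $q+\omega(1)$ edges, or has exactly $q$ edges and comes from a slim set. Take a maximal laminar family of odd slim sets, regarded as subsets of $V(H)$. For each member $S$ we form a \emph{piece} by contracting its complement and each maximal member properly contained in $S$. We form one more piece by contracting the maximal members of the family. In a $q$-edge-colouring of a piece, each colour occurs exactly once at every contracted vertex. So colourings of the pieces combine, after permuting colours, to a colouring of $H$.

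The pieces are $q$-graphs. By the maximality of the family, they satisfy the cut conditions of Lemma~\ref{round}. We have to exclude the Petersen graph. A piece that contains a cluster has more than ten vertices. Any other piece belongs to a slim set $S$ that is partitioned by smaller members $S_1,\dots,S_j$. By Lemma~\ref{atoms}, we can number them so that consecutive ones are joined by $\Delta/2-O(1)$ edges. By (S2), each of $S_1$ and $S_j$ sends at least $\Delta/2-O(1)$ edges out of $S$. Thus the pairs of unbounded multiplicity contain a Hamilton cycle of the piece, whereas the Petersen graph has none. Lemma~\ref{round} now colours every piece.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{remove}]
A \emph{partial matching} is a matching in $F'$ that has no edge inside an atom, and that satisfies $|M\cap\partial Y|\equiv|Y|\pmod 2$ whenever $Y$ is an atom or a unit outside the atoms. We first show that
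\begin{equation}\label{fill}
\begin{minipage}{0.85\linewidth}\em
every partial matching of size $O(1)$ becomes a parity matching after adding $O(1)$ edges of $F'$ inside atoms.
\end{minipage}
\end{equation}

Let $A$ be an atom. Call two regions in $A$ \emph{close} if there is a matching of size $\omega(1)$ between them. We claim that this relation is connected. If not, the regions of $A$ split into two groups, and there is a set $Z$ of size $O(1)$ that contains the solitary vertices of $A$ and meets all edges between the groups.

Let $S$ be the union of one group with $Z$ removed, so that $|S|\geq\Delta-o(\Delta)$. Each $v\in S$ is incident with at least $\pos{s_S(v)-|Z|}$ edges of $\partial A$. These numbers sum to at least $\Delta-o(\Delta)$. Indeed, if $|S|\leq\Delta-|Z|$, then each is positive, and otherwise we apply Lemma~\ref{bgl} with $\rho=r-|Z|$. The two groups together give $\df(A)\geq2\Delta-o(\Delta)$, which is false.

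By (S1), we can match the uncovered solitary vertices of $A$ into regions of $A$. An even number of the regions of $A$ then have the wrong parity. As closeness is connected, we can correct them all by adding at most one edge for each close pair of regions. These edges can be chosen disjoint from each other and from the earlier ones. This proves~\eqref{fill}.

\medskip
For a partial or parity matching $M$ and an odd slim set $S$, call $|M\cap\partial S|-1\geq0$ the \emph{excess} of $M$ on $S$. Edges inside atoms do not affect it. Say that $M$ is \emph{useful} if it has excess zero on all odd slim sets of slack zero, and positive excess on some odd slim set. By~\eqref{fill}, it is enough to find a useful partial matching of size $O(1)$ whose excesses are all at most~$2$.

Take a random perfect matching of $H$ that contains each edge with probability $1/q$. Its expected excess on $S$ is the slack of $S$ divided by $q$. Hence some outcome, restricted to the edges of $F'$ not inside atoms, is a useful partial matching $M_1$ of size $O(1)$.

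If $A$ and $A'$ are neighbours, call an edge \emph{stray} if it joins $A$ to a vertex that lies outside $A'$ but in the same component of $G-A$ as $A'$. By (S2) there are $O(1)$ stray edges. With probability $1-o(1)$, the random matching restricts to a partial matching $M_0$ that
\begin{itemize}
\item has excess zero on all odd slim sets;
\item contains no stray edge; and
\item covers no vertex of an atom that is covered by $M_1$.
\end{itemize}
For the last item, note that (S1) leaves only $o(\Delta)$ edges to avoid. Fix such an $M_0$. For every pair of neighbours choose one \emph{spare} edge of $F'$ between them. By (S1), we may take the spare edges disjoint from each other and from the edges of $M_0\cup M_1$.

Let $\Gamma$ be the multigraph formed by $M_0\triangle M_1$ and the spare edges, with the ends of these edges identified as follows. A vertex outside the atoms that lies on two edges of $M_0\triangle M_1$ is kept as it is. Any other end is replaced by the atom containing it or, if there is none, by its region. We denote the vertex that stands for the outer region by $\infty$. Ends at leaves of $G^+$ are always replaced by~$\infty$.

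For every cycle $Q$ of $\Gamma$, including those of length two, $M_0\triangle Q$ is a partial matching of size $O(1)$. Its excess on an odd slim set $S$ is
\[
x_S(Q)=|(Q\cap\partial S)\sm M_0|-|Q\cap\partial S\cap M_0|\geq0 .
\]
All degrees of $M_0\triangle M_1$ in $\Gamma$ are even, so it is an edge-disjoint union of cycles. The excesses of these cycles add up to those of $M_1$. Therefore $M_0\triangle Q$ is useful for some cycle $Q$. Choose such a cycle as short as possible, and suppose that $x_X(Q)\geq4$ for an odd slim set~$X$.

Then $Q$ leaves $X$ at least twice. So it contains a path $P$ between two different atoms $A,A'$ of $X$ that has at least one inner vertex, and whose inner vertices avoid $X$ and $\infty$. Atoms and units are connected, so $P$ yields a path of $G$ from $A$ to $A'$ whose interior avoids $X$. It follows that $A$ and $A'$ are neighbours. Otherwise an atom between them would have both its neighbours in one component of its complement, contrary to~(S2). It also follows that the first and last edges of $P$ are stray, and hence not in $M_0$.

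Let $e$ be the spare edge between $A$ and $A'$. It is not in $Q$, since $Q\neq P+e$. Let $Q'$ be the shorter cycle obtained from $Q$ by replacing $P$ with $e$. For an odd slim set $S$ we have
\[
x_S(Q')=\begin{cases}
x_S(Q)-x_S(P+e)&\text{if }e\notin\partial S,\\
x_S(Q)-x_S(P+e)+2&\text{if }e\in\partial S.
\end{cases}
\]
In the first case $x_S(Q')\leq x_S(Q)$. In the second case, say that $S$ contains $A$ but not $A'$. By Lemma~\ref{atoms} and (S2), the set $S\sm A$ avoids the component of $G-A$ that contains $A'$. So the only edge of $P$ in $\partial S$ is its stray edge at $A$. Then $x_S(P+e)=2$ and $x_S(Q')=x_S(Q)$.

Finally, $x_X(P+e)=2$, and thus $x_X(Q')\geq2$. So $M_0\triangle Q'$ is useful, which contradicts the choice of~$Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Every edge of a $q$-graph lies in a perfect matching, and deleting a perfect matching preserves the hypotheses. After $O(1)$ such deletions, we may assume that every multiplicity is zero or $\omega(1)$. The underlying simple graph $R$ is then connected, and each of its edges lies in a perfect matching. A nontrivial odd cut that met every perfect matching exactly once would have $q$ edges in the multigraph. So $R$ satisfies the hypotheses of Theorem~\ref{lovasz}.

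Let $\mathcal M$ be the set of perfect matchings of $R$, viewed as vectors. There are finitely many integer vectors of the form $\sum_{M\in\mathcal M}\theta_MM$ with $0\leq\theta_M<1$. Each is an integer combination of $\mathcal M$, with coefficients at least $-L$ for some constant $L$.

Let $x$ be the vector of multiplicities. Eventually $x-L\sum_MM$ is non-negative, regular, and satisfies the odd cut conditions. By Edmonds' theorem it equals $\sum_M\lambda_MM$ with all $\lambda_M\geq0$. Hence
\[
x=\sum_M(L+\lfloor\lambda_M\rfloor)M+\sum_M(\lambda_M-\lfloor\lambda_M\rfloor)M .
\]
The last sum is one of the integer vectors above. So $x$ is a non-negative integer combination of perfect matchings.
\end{proof}

This finishes the proof of Theorem~\ref{main}.

\section{Discussion}

In the proof of Lemma~\ref{skeleton}, the Petersen graph is ruled out because it has no Hamilton cycle. It does, however, have a cycle through any nine of its vertices, and this gives Proposition~\ref{petersen}. As in Meredith's construction~\cite{Mer}, we replace vertices by dense graphs of odd order. Here these graphs are chosen so that they can be lined up in a narrow path-decomposition.

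\begin{proof}[Proof of Proposition~\ref{petersen}]
Let $s\geq8$ be divisible by $4$. Put $m=s(s+1)/2$, which is even, and $\Delta=3m$.

Draw the Petersen graph as a cycle $x_0x_1\dots x_8$ with chords $x_2x_6$, $x_5x_0$, $x_8x_3$ and a vertex $z$ adjacent to $x_1,x_4,x_7$. Give the chords multiplicity $1$, the edges $x_2x_3$, $x_5x_6$, $x_8x_0$ multiplicity $2m-1$, and all other edges multiplicity $m$. Call the resulting $\Delta$-regular multigraph $P$. Consider the perfect matchings
\[
\{zx_1,\,x_2x_6,\,x_5x_0,\,x_3x_4,\,x_7x_8\}\quad\text{and}\quad\{zx_1,\,x_2x_3,\,x_4x_5,\,x_6x_7,\,x_8x_0\}.
\]
Give weight $\frac12$ to the first and weight $m-\frac12$ to the second, and likewise to their rotations by three and six steps. This is a fractional $\Delta$-edge-colouring of $P$. On the other hand, every perfect matching of the Petersen graph has an even number of edges on each $5$-cycle, while the multiplicities on $x_2x_3x_4x_5x_6$ sum to $6m-1$. So $P$ has no $\Delta$-edge-colouring.

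Next take a complete graph on $\Delta+1$ vertices, and name $2s$ of them $a_1,\dots,a_s$ and $b_1,\dots,b_s$. The others are the \emph{middle} vertices. Delete the $m$ edges $a_ib_j$ with $i+j\leq s+1$, and a matching of $m/2$ edges between middle vertices. The resulting graph $D$ has deficiency $\Delta$. It lacks $m$ edges at the $a_i$, another $m$ at the $b_j$, and one at each of $m$ middle vertices. For $j=0,\dots,s$, form a bag from the middle vertices, the $a_i$ with $i>j$ and the $b_i$ with $i>s-j$. These bags make up a path-decomposition of $D$ of width $\Delta-s$.

Replace $x_1,\dots,x_8$ by copies $D_1,\dots,D_8$ of $D$. For $h=1,\dots,7$, join $b_i\in D_h$ to $a_j\in D_{h+1}$ whenever $i+j\leq s+1$. This provides $m$ of the edges $x_hx_{h+1}$. The $a_i$ of $D_1$ and the $b_j$ of $D_8$ each account for $m$ edges to $x_0$. All other edges of $P$ are attached to distinct deficient middle vertices. Delete $x_0$ to obtain a simple graph $G$ of order $8\Delta+9$ and maximum degree $\Delta$.

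Each $D_h$ has odd order and deficiency $\Delta$. In a $\Delta$-edge-colouring of $G^+$, every colour would therefore appear exactly once on $\partial V(D_h)$. This would colour $P-x_0$, and by the same count all of $P$. Hence $\chi'(G)=\Delta+1$.

Every non-empty proper subset $S$ of $V(D)$ has $\df(S)\geq|S|(\Delta+1-|S|)\geq\Delta$. So contracting everything outside $D_h$, including $x_0$, gives a $\Delta$-graph. Fractional colourings of these eight $\Delta$-graphs and of $P$ combine along the cuts of size $\Delta$. Thus $G$ has fractional chromatic index $\Delta$.

Finally, concatenate the eight path-decompositions. Between those of $D_h$ and $D_{h+1}$ insert a bag with the $b_j$ of $D_h$, the $a_i$ of $D_{h+1}$ and the deficient middle vertices of both. It has size $2s+2m\leq\Delta+1-s$. Then add to all bags the vertex $z$ and one end of each of the two remaining chords. This shows that $G$ has treewidth at most $k=\Delta-s+3$. Since $s(s+1)=2\Delta/3$, we obtain $\Delta-k\geq\sqrt{2k/3}-4$.
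\end{proof}

We do not know the least $c$ such that overfull sets are the only obstruction in large dense graphs with $\Delta\geq k+(c+o(1))\sqrt k$. Theorem~\ref{main} and Proposition~\ref{petersen} place it between $\sqrt{2/3}$ and~$1$.

Lemma~\ref{stab} holds for graphs of any order. The bound on the order is needed to split the graph into mixing parts, and to keep the multigraph $H$ bounded. A proof of the full conjecture would also have to deal with long, nearly regular stretches, such as powers of paths, and with an unbounded number of small cuts.

\end{document}
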